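\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\haus}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bA}{\mathbf A}
\newcommand{\mass}{\mathbf M}
\newcommand{\poly}[1]{\mathcal P_{#1}}
\newcommand{\forms}{W_d^{q,p}(\R^n,\bigwedge\nolimits^m)}
\newcommand{\coch}{W_{q,p}(\poly m)}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp exponents in Wolfe's theorem for Sobolev cochains}
\author{Claude}
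\date{Autonomous unpublished manuscript}

\begin{abstract}
Petit, Rajala and Wenger identified the $m$-forms in $L^q(\R^n)$ whose exterior derivative is in $L^p$ with the polyhedral $m$-cochains that have an upper norm in $L^q$ and an upper gradient in $L^p$. They imposed a restriction on $p$ and $q$ and left open whether it can be removed. We prove the identification in a larger range and show that it fails for some exponents. We find the exact range when $m=1$, when $n-m\le 4$, and when $p=2$. For instance, the theorem holds for $1$-forms if and only if $p>n/2$ or $q\le 2p$. In all dimensions it is equivalent to an integrability property of Sobolev functions on $m$-planes.
\end{abstract}

\maketitle

\section{Introduction}

In Whitney's geometric integration theory \cite{Whi57}, an integrand can be described either as a differential form or as a linear functional on the space $\poly m$ of real polyhedral $m$-chains in $\R^n$. Wolfe's theorem \cite{Wol48} says that the two descriptions agree for bounded forms with bounded exterior derivative. Rajala and Wenger \cite{RW13} proposed a Sobolev version of the second description, modelled on the upper gradients of Heinonen and Koskela. Borel functions $h,g\colon\R^n\to[0,\infty]$ are called an \emph{upper norm} and an \emph{upper gradient} of a cochain $X$ on $\poly m$ if
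$$|X(T)|\le\int h\,d\|T\|\qquad\text{and}\qquad |X(\partial S)|\le\int g\,d\|S\|$$
for all $T\in\poly m$ and $S\in\poly{m+1}$. The cochains that admit $h\in L^q$ and $g\in L^p$ give rise to a normed space $\coch$. It is to be compared with the space $\forms$ of $m$-forms $\omega\in L^q$ with $d\omega\in L^p$. The definitions are recalled in Section~\ref{sec:prelim}.

For $1<p,q<\infty$, integration over chains defines a linear isometric embedding
$$\Psi_m\colon\forms\to\coch .$$
Petit, Rajala and Wenger \cite[Theorem 1.1]{PRW15} proved that $\Psi_m$ is surjective if
\begin{equation}\label{eq:PRW}
p>n-m\qquad\text{or}\qquad q\le \frac{np}{n-p},
\end{equation}
and they left open whether their theorem holds for all exponents. We are not aware of any later improvement of \eqref{eq:PRW}. The purpose of this paper is to answer this question in the negative and to replace \eqref{eq:PRW} by sharp conditions.

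Condition \eqref{eq:PRW} is automatic if $m\ge n-1$. We therefore assume throughout that
$$1\le m\le n-2,\qquad 1<p,q<\infty,$$
and we write $k=n-m$. Set $p_j=\frac{k+j}{j+1}$ for $1\le j\le m$, so that
$$\frac{n-m+1}{2}=p_1>p_2>\dots>p_m=\frac n{m+1}>1 .$$
Define $\bar q(p)=\infty$ if $p>p_1$, and otherwise
\begin{equation}\label{eq:qbar}
\bar q(p)=\frac{j+1}{j}\,p,\qquad\text{where $j\le m$ is the largest index with $p\le p_j$.}
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that one of the following holds:
\begin{enumerate}
\item $m=1$ or $n-m\le 4$;
\item $p/(p-1)$ is an integer, for example $p=2$;
\item $p\le p_m$, or $p\ge p_1$, or $p$ is one of the numbers $p_j$.
\end{enumerate}
Then $\forms$ is isometrically isomorphic to $\coch$ if and only if $q\le\bar q(p)$. In that case $\Psi_m$ is such an isomorphism.
\end{theorem}

In particular, the problem is solved in every degree when $n\le 6$. For $1$-forms in $\R^3$, the theorem holds exactly when $p>3/2$ or $q\le 2p$, whereas \eqref{eq:PRW} requires $p>2$ or $q\le 3p/(3-p)$. Without the assumptions (i)--(iii) we have the following.

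\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item The map $\Psi_m$ is an isometric isomorphism if $p>p_1$, or if $p\le p_1$ and
\begin{equation}\label{eq:general}
q\le\max\Big\{\frac{(m+1)p}{m},\ \frac{(k-1)p}{k-p}\Big\}.
\end{equation}
\item If $q>\bar q(p)$, then $\coch$ is not separable. Hence it is not isomorphic to $\forms$.
\end{enumerate}
\end{theorem}

The bound in \eqref{eq:general} is strictly larger than $np/(n-p)$ unless $p=n/(m+1)$. For this one value of $p$, part (ii) shows that \eqref{eq:PRW} was already sharp. Both theorems rest on a characterization that is valid in all dimensions. Here $M_q$ denotes Fuglede's modulus.

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item $\Psi_m$ is surjective;
\item $\coch$ is separable;
\item every Borel function in $W^{1,p}(\R^n)$ is locally $\haus^m$-integrable on the relative interior of $M_q$-almost every $m$-simplex.
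\end{enumerate}
\end{theorem}

We do not obtain an explicit range in all cases. The exponents left undecided by Theorems~\ref{thm:main} and \ref{thm:general} satisfy $m\ge2$, $n-m\ge5$, $p_m<p<p_1$ and $(k-1)p/(k-p)<q\le\bar q(p)$. There are two obstructions to extending Theorem~\ref{thm:main} to them.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item Let $m=4$, $n=12$, $q=16/5$ and $12/5<p<41/17$. Then $q<\bar q(p)$, but $\coch$ is not separable.
\item Let $d\ge2$ be an integer, $m=2$ and $n=3d$. Suppose that $\Psi_2$ is surjective whenever $p>d$ is close enough to $d$ and $q=\bar q(p)=2p$. Then the Kakeya maximal conjecture holds in $\R^d$.
\end{enumerate}
\end{theorem}

The Kakeya maximal conjecture is recalled in Section~\ref{sec:kakeya}. For $d=2$ it is a theorem of C\'ordoba \cite{Cor77}. For $d=3$, Wang and Zahl \cite{WZ25} proved the weaker conjecture on Kakeya sets, and a proof of the maximal version is announced in \cite{OAI26}. We know of no published proof for $d\ge4$.

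Let us describe the proofs. By \cite{PRW15}, every Sobolev cochain differs from a form by a cochain that vanishes on almost every translate of each chain. Property (iii) of Theorem~\ref{thm:criterion} forces this difference to be zero. If (iii) fails, we construct a family of planes of positive $q$-modulus and a function $g\in L^p$ whose integral is infinite over every $(m+1)$-simplex attached to one of these planes. The upper gradient inequality then imposes no constraint, and a cochain can be prescribed on each plane separately. To verify (iii), we use the duality theorem of Ambrosio, Di Marino and Savar\'e \cite{ADS15} to pass to probability measures on planes, and we estimate their Wolff potentials. The sharp estimate comes from studying where several independent planes nearly meet a given one, in the spirit of C\'ordoba's $L^2$ argument. The range $p>p_1$ is handled by the Nikodym maximal inequality of Christ, Duoandikoetxea and Rubio de Francia \cite{CDR86}.

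Gol'dshtein, Kuz'minov and Shvedov \cite{GKS83} proved an earlier Wolfe theorem for Sobolev forms. It uses a different class of cochains, and our counterexamples do not concern it.

\medskip
Section~\ref{sec:prelim} contains the definitions and the known results that we use. Property (iii) is established in Section~\ref{sec:integrability}. Sections~\ref{sec:surj} and \ref{sec:exotic} contain the two halves of Theorem~\ref{thm:criterion}, and Section~\ref{sec:examples} contains the examples. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We write $p'$ and $q'$ for the conjugate exponents, $|E|$ for Lebesgue measure, and $\|\cdot\|_{1,p}$ for the norm of $W^{1,p}(\R^n)$. Sums over $\delta$ or $\theta$ run over integer powers of $2$. The constant $C$ may change from line to line.

\subsection{Sobolev forms and Sobolev cochains}
We follow \cite{PRW15}. The space $\forms$ carries the norm $\max\{\|\omega\|_q,\|d\omega\|_p\}$, where $d$ is taken in the sense of distributions and the pointwise norm is the comass. It is separable, since it embeds in a product of an $L^q$-space and an $L^p$-space.

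A chain $T\in\poly m$ can be written as a finite sum $\sum a_i\sigma_i$ of non-overlapping oriented simplices with $a_i\in\R\setminus\{0\}$. Its mass measure is $\|T\|=\sum|a_i|\,\haus^m|_{\sigma_i}$, its mass is $\mass(T)=\|T\|(\R^n)$, and $T+x$ denotes its translate by $x$. A \emph{cochain} is a function $X\colon\poly m\to\overline\R$ with $X(0)=0$ and $|X(T)|\le|X(T+R)|+|X(R)|$, such that $X(T+R)=X(T)+X(R)$ whenever the three terms are finite. In particular $|X|$ is even and subadditive. Set
$$\|X\|_{q,p}=\max\{\inf\|h\|_q,\ \inf\|g\|_p\},$$
where $h$ and $g$ range over the upper norms and upper gradients of $X$. Then $\coch$ is the space of cochains with $\|X\|_{q,p}<\infty$ modulo those with $\|X\|_{q,p}=0$. A sum of cochains is given the value $\infty$ wherever a summand is infinite. The coboundary $dX(S)=X(\partial S)$ has upper gradient $0$, and its upper norms are the upper gradients of $X$.

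We call $X$ \emph{invisible} if, for every chain $T$, we have $X(T+x)=0$ for almost every $x\in\R^n$.

\begin{proposition}[\cite{PRW15}]\label{prop:PRW}
For all $1<p,q<\infty$ the map $\Psi_m$ is linear and isometric. For each $Y\in\coch$ there is $\omega\in\forms$ such that $Y-\Psi_m(\omega)$ has an invisible representative.
\end{proposition}

The first statement is \cite[Proposition 4.1]{PRW15}. For the second, let $\omega=\Phi_m(Y)$ be the form constructed in \cite[Section 5]{PRW15}, and let $X$ represent $Y-\Psi_m(\omega)$. The function $x\mapsto X(T+x)$ is locally integrable by \cite[Lemma 2.6]{PRW15}. The proof of Theorem 1.1 in \cite[Section 6]{PRW15} shows that its mean over $B(0,\rho)$ vanishes for all $T$ and $\rho$. Condition \eqref{eq:PRW} enters that proof only afterwards, in its last sentence. Applying this to all translates of $T$ and using Lebesgue's differentiation theorem shows that $X$ is invisible.

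\subsection{Modulus}
The modulus $M_q(\Lambda)$ of a family $\Lambda$ of measures on $\R^n$ is the infimum of $\int f^q$ over the Borel functions $f\ge0$ with $\int f\,d\mu\ge1$ for all $\mu\in\Lambda$. For chains one uses the mass measures. The modulus is countably subadditive, and $M_q(\Lambda)=0$ if and only if some Borel function $f\ge0$ in $L^q$ has $\int f\,d\mu=\infty$ for all $\mu\in\Lambda$, see \cite{Fug57}.

We say that $(q,p)$ is \emph{admissible} if property (iii) of Theorem~\ref{thm:criterion} holds. By countable subadditivity, it suffices to check this for the simplices in an arbitrary fixed ball. Hence admissibility is preserved when $q$ decreases. Changing a function on a Lebesgue null set affects its integral only on a family of modulus zero.

\subsection{Potentials and maximal functions}
For Borel functions $f\ge0$ put
$$I_\rho f(x)=\int_{B(x,\rho)}\frac{f(y)}{|x-y|^{n-1}}\,dy,\qquad If=I_1f .$$
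The operator $I$ is bounded on $L^p$ and $L^q$. Let $\cG$ be the Bessel kernel of order one. By a \emph{potential} we mean a function $\cG*g$ with $0\le g\in L^p$. Potentials are lower semicontinuous and belong to $W^{1,p}$. Every $u\in W^{1,p}$ is bounded in absolute value almost everywhere by a potential. Moreover,
\begin{equation}\label{eq:bessel}
C^{-1}Ig\le\cG*g\le C\,Ig+C\|g\|_p
\end{equation}
everywhere. See \cite[Section 1.2]{AH96} for these facts. It follows that $(q,p)$ is admissible if and only if the integrability property in Theorem~\ref{thm:criterion}(iii) holds for all functions $Ig$ with $0\le g\in L^p$.

Wolff's inequality (\cite{HW83}, \cite[Theorem 4.5.2]{AH96}) states that, for $1<p\le n$ and every finite measure $\mu$ on $\R^n$,
\begin{equation}\label{eq:wolff}
\int(\cG*\mu)^{p'}dx\le C\int\!\!\int_0^1\big(\rho^{p-n}\mu(B(x,\rho))\big)^{p'-1}\,\frac{d\rho}{\rho}\,d\mu(x).
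\end{equation}

A \emph{$\delta$-tube} in $\R^d$ is a cylinder of length $1$ and radius $\delta\le1$. The Nikodym maximal function $\cN_\delta f(x)$ is the supremum of the averages of $|f|$ over the $\delta$-tubes centered at $x$. By \cite{CDR86} (see \cite{Wol95} for a larger range), for $1<p\le(d+1)/2$ and $\varepsilon>0$,
\begin{equation}\label{eq:nikodym}
\|\cN_\delta f\|_{L^p(\R^d)}\le C_\varepsilon\,\delta^{1-d/p-\varepsilon}\|f\|_{L^p(\R^d)} .
\end{equation}

\subsection{Measures on planes}
Write the points of $\R^n$ as $(t,y)\in\R^m\times\R^k$, and let $B_L=B(0,L)\subset\R^m$. Let $\cA$ be the vector space of affine maps $\R^m\to\R^k$. For an open ball $B\subset\R^m$ set
$$R_Bf(A)=\int_Bf(t,A(t))\,dt,\qquad A\in\cA .$$
A \emph{plan} is a compactly supported Borel probability measure $\pi$ on $\cA$. Its \emph{barycenter over $B$} is the measure $f\mapsto\int R_Bf\,d\pi$ on $\R^n$. The number
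$$N_B(\pi)=\sup\Big\{\int R_Bf\,d\pi:\ f\in C_c(\R^n),\ \|f\|_q\le1\Big\}$$
is finite exactly when the barycenter has a density in $L^{q'}$, and it is then the norm of that density. It is lower semicontinuous under weak convergence of plans. If, for almost every $t\in B$, the distribution of $A(t)$ under $\pi$ has a density bounded by $D(t)$, then
\begin{equation}\label{eq:density}
N_B(\pi)^{q'}\le\int_BD(t)^{1/(q-1)}\,dt .
\end{equation}

\begin{lemma}\label{lem:plan}
If $(q,p)$ is not admissible, then for every $L\ge1$ there are a plan $\pi$ and a potential $u$ such that $N_{B_L}(\pi)<\infty$ and $R_{B_1}u=\infty$ on $\spt\pi$.
\end{lemma}

\begin{proof}
There are a Borel function $v\ge0$ in $W^{1,p}$ and a family of simplices $\sigma$ of positive modulus, each having an interior point $x$ such that $v$ is not integrable on any neighborhood of $x$ in $\sigma$. After a permutation of the coordinates, $\sigma$ lies in the graph of some $A\in\cA$. Choose a ball $B(t_0,\rho)$ with rational center and radius such that $x$ lies over it and the graph of $A$ over $B(t_0,L\rho)$ lies in $\sigma$. By countable subadditivity, we may assume that the permutation and the ball are the same for all $\sigma$ and that the maps $A$ form a bounded set. After a translation and a dilation, $t_0=0$ and $\rho=1$.

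Thus there is a bounded Borel set $\Sigma\subset\{R_{B_1}v=\infty\}$ such that the measures $f\mapsto R_{B_L}f(A)$, $A\in\Sigma$, form a family of positive $q$-modulus. They are supported in a fixed compact ball and depend continuously and injectively on $A$, so the family is Borel. By \cite[Theorem 5.1]{ADS15}, a Borel family of finite measures on such a ball with positive $q$-modulus carries a probability measure with barycenter in $L^{q'}$. This gives a plan $\pi$ concentrated on $\Sigma$ with $N_{B_L}(\pi)<\infty$.

Let $u$ be a potential with $u\ge v$ almost everywhere. Since the barycenter is absolutely continuous, $R_{B_1}u=\infty$ holds $\pi$-almost everywhere. Restrict $\pi$ to a compact set of positive measure on which this holds, and normalize.
\end{proof}

\begin{defn}\label{def:conc}
The pair $(q,p)$ is \emph{concentrating} if for every $L\ge1$ there are plans $\pi_i$, supported in a common compact set, and non-negative $u_i\in C_c^\infty(\R^n)$ such that
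$$\sup_iN_{B_L}(\pi_i)<\infty,\qquad R_{B_1}u_i\ge1\ \text{ on }\spt\pi_i,\qquad\|u_i\|_{1,p}\to0 .$$
\end{defn}

\begin{corollary}\label{cor:conc}
A pair that is not admissible is concentrating.
\end{corollary}

\begin{proof}
Take $\pi$ and $u$ from Lemma~\ref{lem:plan}. Mollify $u$ at scale $1/i$, and multiply by a fixed cutoff function that equals $1$ on the graphs over $B_1$ of all $A\in\spt\pi$. The resulting functions $v_i\ge0$ are bounded in $W^{1,p}$. By lower semicontinuity, $\liminf v_i(x_i)\ge u(x)$ whenever $x_i\to x$. Fatou's lemma and the compactness of $\spt\pi$ give $c_i:=\min_{\spt\pi}R_{B_1}v_i\to\infty$. Take $\pi_i=\pi$ and $u_i=v_i/c_i$.
\end{proof}

\section{Integrability of Sobolev functions on planes}\label{sec:integrability}

This section contains the analytic part of the paper. Its goal is the following result.

\begin{theorem}\label{thm:admissible}
The pair $(q,p)$ is admissible in each of the following cases:
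\begin{enumerate}
\item $p>p_1$;
\item $p\le p_1$, and $q=(m+1)p/m$ or $q=(k-1)p/(k-p)$;
\item $p_{j+1}<p\le p_j$ and $q=(j+1)p/j$ for some $1\le j<m$, and there is an integer $l\ge1$ with
\begin{equation}\label{eq:l}
k+j-(j+1)p<\frac1l<q-1 .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{An auxiliary estimate}
Cases (ii) and (iii) depend on the next proposition, whose proof is deferred to Section~\ref{sec:key}. In the rest of Section~\ref{sec:integrability} we write
$$a=q'-1=\frac1{q-1},\qquad r=p'-1=\frac1{p-1}.$$

\begin{proposition}\label{prop:key}
Let $p,q$ be as in case \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:admissible}. For a plan $\nu$ set
$$\phi_\delta(t)=\nu\{A:|A(t)|\le\delta\},\qquad w(t)=\sup_{\delta>0}\delta^{-k}\phi_\delta(t).$$
If $\int_{B_5}w^a\,dt<\infty$, then
$$\sum_{\delta\le1}\int_{B_1}(\delta^{p-k}\phi_\delta)^r\,dt<\infty .$$
\end{proposition}

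\subsection{Proof of the main integrability result}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
We begin with (i). Let $0\le g\in L^p$. It suffices to treat $Ig$ on simplices that lie in a fixed ball and, after permuting coordinates, in graphs of maps $A\in\cA$. We may therefore assume that $g$ has compact support. Lowering $p$ if necessary, we may then also assume that $(k+1)/2<p\le(k+2)/2$.

Let $g_\delta(x)$ be the average of $g$ over $B(x,\delta)$, so that $Ig\le C\sum_{\delta\le1}\delta g_\delta$. For $e\in S^{m-1}$, let $\cN_{\delta,e}f(x)$ be the Nikodym maximal function at $x$ of the restriction of $f$ to the $(k+1)$-plane $x+(\R e\times\R^k)$. Since $g_{2\delta}$ is continuous,
$$V(x)=\sum_{\delta\le1}\delta\int_{S^{m-1}}\cN_{\delta,e}\,g_{2\delta}(x)\,de$$
is a Borel function. By \eqref{eq:nikodym} with $d=k+1$, Fubini's theorem and Minkowski's inequality,
$$\|V\|_p\le C\sum_{\delta\le1}\delta^{2-(k+1)/p-\varepsilon}\|g\|_p<\infty$$
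if $\varepsilon$ is small. Thus $\{V=\infty\}$ is a null set.

Let $x=(t_0,A(t_0))$ and $\rho=(2+2\operatorname{Lip}A)^{-1}$. Since $g_\delta(z)\le2^ng_{2\delta}(z')$ for $|z-z'|\le\delta$, we have
$$\int_0^\rho g_\delta(t_0+se,A(t_0+se))\,ds\le C\,\cN_{\delta,e}\,g_{2\delta}(x).$$
Polar coordinates give $R_{B(t_0,\rho)}(Ig)(A)\le CV(x)$. Hence, if $Ig$ is not locally integrable on the interior of a simplex $\sigma$, then $V=\infty$ on a non-empty relatively open subset of $\sigma$. The function $\infty\cdot\chi_{\{V=\infty\}}$ shows that these simplices have $q$-modulus zero. This proves (i).

Suppose now that (ii) or (iii) holds and that $(q,p)$ is not admissible. Let $\pi$ and $u=\cG*g$ be given by Lemma~\ref{lem:plan} with $L=5$. Let $b\in L^{q'}$ be the density of the barycenter of $\pi$ over $B_5$. Set
$$\phi_\delta(t,A)=\pi\{A':|A'(t)-A(t)|\le\delta\},\qquad w(t,A)=\sup_{\delta>0}\delta^{-k}\phi_\delta(t,A).$$
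For almost every $t\in B_5$, the distribution of $A'(t)$ has density $b(t,\cdot)$. For such $t$ we have $w(t,A)\le Cb^*(t,A(t))$, where $b^*$ is the Hardy--Littlewood maximal function of $b$ in the variable $y$. Therefore
$$\int\!\!\int_{B_5}w(t,A)^a\,dt\,d\pi(A)\le C\int(b^*)^{q'-1}b\le C\|b\|_{q'}^{q'}<\infty .$$
Applying Proposition~\ref{prop:key} to the translate of $\pi$ by $-A$, we find that
$$J(A):=\sum_{\delta\le1}\int_{B_1}\big(\delta^{p-k}\phi_\delta(t,A)\big)^r\,dt$$
is finite for $\pi$-almost every $A$.

Choose a Borel set $\Sigma$ with $\pi(\Sigma)>0$ on which $J$ is bounded, and define $\mu$ by $\int f\,d\mu=\int_\Sigma R_{B_1}f\,d\pi$. The maps in $\spt\pi$ are uniformly Lipschitz, so
$$\mu\big(B((t,A(t)),\rho)\big)\le C\rho^m\phi_{C\rho}(t,A).$$
The right side of \eqref{eq:wolff} is thus at most $C\int_\Sigma(1+J)\,d\pi<\infty$. Consequently
$$\int_\Sigma R_{B_1}u\,d\pi=\int\cG*g\,d\mu\le\|g\|_p\,\|\cG*\mu\|_{p'}<\infty ,$$
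which contradicts $R_{B_1}u=\infty$ on $\spt\pi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:key}
The constants in this proof may depend on $\nu$.

\begin{proof}[Proof in case \textup{(ii)}]
Put $\kappa=m(q-1)$ if $q=(m+1)p/m$, and $\kappa=k$ otherwise. In both cases $\kappa>p$ and $r(1-p/\kappa)=a$. We claim that
$$\delta^{-k}\phi_\delta(t)\le C\delta^{-\kappa}\qquad(t\in B_1,\ \delta\le1).$$
This is trivial for $\kappa=k$. For the other value, note that $\phi_\delta(t)\le\phi_{C\delta}(t')$ whenever $|t-t'|\le\delta$. Hence $\delta^m(\delta^{-k}\phi_\delta(t))^a\le C\int_{B_2}w^a$, which is the claim. Splitting the sum at $\delta=w^{-1/\kappa}$, we obtain on $B_1$
$$\sum_{\delta\le1}(\delta^{p-k}\phi_\delta)^r\le C\sum_\delta\delta^{pr}\min\{w,\delta^{-\kappa}\}^r\le Cw^{r(1-p/\kappa)}=Cw^a .$$
The right side is integrable.
\end{proof}

\begin{proof}[Proof in case \textup{(iii)}]
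Let $\beta=k+j-(j+1)p$. A direct computation gives
\begin{equation}\label{eq:identities}
ka=j+\beta a,\qquad(k-p)r=j+\beta r,
\end{equation}
and $p_{j+1}<p\le p_j$ means that $0\le\beta r<1$. Set
$$\alpha=a/l,\qquad\tau=l\beta,\qquad\gamma=\max\{1,r/l\}.$$
By \eqref{eq:l} and $p<q$,
\begin{equation}\label{eq:exponents}
\alpha<1,\qquad\alpha<r/l,\qquad0\le\tau\gamma<1 .
\end{equation}

We regard an $l$-tuple of elements of $\cA$ as an affine map $\bA\colon\R^m\to\R^{kl}$, and we let $\lambda=\nu^{\otimes l}$. Let $s_1(\bA)\ge\dots\ge s_m(\bA)\ge0$ be the singular values of the linear part of $\bA$. Define
$$F_\delta(t)=\lambda\{|\bA(t)|\le\delta\},\qquad G_\delta(t)=\lambda\{|\bA(t)|\le\delta,\ s_{j+1}(\bA)\le\delta\},\qquad v_\delta=\delta^{-\tau}F_\delta .$$
Then $F_\delta\le\phi_\delta^l\le F_{2^l\delta}$. In view of \eqref{eq:identities}, we have
\begin{equation}\label{eq:hyp}
v_\delta^\alpha\le\delta^jw^a\qquad\text{for all }\delta>0,
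\end{equation}
and it suffices to prove
\begin{equation}\label{eq:goal}
\sum_\delta\delta^{-j}\int_{B_1}v_\delta^{r/l}\,dt<\infty .
\end{equation}
Splitting the sum where $\delta^jw^a=1$, we deduce from \eqref{eq:hyp} that
\begin{equation}\label{eq:truncated}
\sum_\delta\delta^{-j}\min\{1,v_\delta\}^\eta\le C_\eta\,w^a\qquad\text{for every }\eta>\alpha .
\end{equation}

\smallskip
\emph{Step 1. We have $G_\theta(t_0)\le C\theta^\tau$ for all $t_0\in B_2$ and $\theta>0$.}

We may assume that $\theta<1$. For each $\bA$ counted in $G_\theta(t_0)$, there is an $(m-j)$-dimensional subspace of $\R^m$ on which the linear part of $\bA$ has norm at most $\theta$. Choosing a maximal minor and using Cramer's rule, we can write this subspace as the graph, over a coordinate $(m-j)$-plane, of a linear map of norm at most $m$. One coordinate plane works for a set $\mathcal E$ of such maps $\bA$ with $\lambda(\mathcal E)\ge\binom mj^{-1}G_\theta(t_0)$. Split $\R^m=\R^{m-j}\times\R^j$ accordingly, and tile $\R^j$ by cubes $Q$ of diameter $\theta$.

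Fix $\xi\in\R^{m-j}$ with $|\xi|\le1/m$. For each $\bA\in\mathcal E$ there is $z\in\R^j$ with $|z|\le1$ and $|\bA(t_0+(\xi,z))|\le3\theta$. Since the maps in $\spt\lambda$ are uniformly Lipschitz, $|\bA(t_0+(\xi,\cdot))|\le C\theta$ on the whole cube containing $z$. Summing over the cubes that meet the closed unit ball, we obtain
$$\lambda(\mathcal E)\le\sum_Q\inf_{z\in Q}F_{C\theta}(t_0+(\xi,z)).$$
As $\alpha<1$, it follows that
$$\lambda(\mathcal E)^\alpha\le\sum_Q\inf_{z\in Q}F_{C\theta}(t_0+(\xi,z))^\alpha\le C\theta^{-j}\int_{|z|\le2}F_{C\theta}(t_0+(\xi,z))^\alpha\,dz .$$
Integrating in $\xi$ and using \eqref{eq:hyp} gives $\lambda(\mathcal E)^\alpha\le C\theta^{\tau\alpha}\int_{B_5}w^a$. This proves Step 1.

Since also $G_\theta\le F_\theta$, we have $\theta^{-\tau}G_\theta\le C\min\{1,v_\theta\}$ on $B_2$. By \eqref{eq:truncated} with $\eta=1$, the numbers
\begin{equation}\label{eq:e}
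e_\theta:=\theta^{-j-\tau}\int_{B_2}G_{2\theta}\,dt\qquad\text{satisfy}\qquad\sum_\theta e_\theta<\infty .
\end{equation}

\smallskip
\emph{Step 2. If $\delta\le\theta$ and $s_{j+1}(\bA)>\theta/2$, then}
$$|\{t\in B_1:|\bA(t)|\le\delta\}|\le C(\delta/\theta)^{j+1}\,|\{t\in B_2:|\bA(t)|\le2\theta\}| .$$

Suppose that the set on the left contains a point $t_0$. Consider boxes centered at $t_0$ with axes along the singular directions of $\bA$. The set on the left lies in the box with half-sides $2\min\{1,\delta/s_i\}$. The set on the right contains the box with half-sides $m^{-1}\min\{1,\theta/s_i\}$. The ratio of corresponding sides is at most $C\delta/\theta$ for $i\le j+1$, and at most $C$ for the other indices. This proves Step 2.

\smallskip
\emph{Step 3. Summation.} For dyadic $\theta>\delta$ put
$$F_{\delta,\theta}(t)=\lambda\{|\bA(t)|\le\delta,\ \theta/2<s_{j+1}(\bA)\le\theta\},$$
and put $F_{\delta,\delta}=G_\delta$. Then $F_\delta=\sum_{\theta\ge\delta}F_{\delta,\theta}$. Step 1 gives $F_{\delta,\theta}\le G_\theta\le C\theta^\tau$ on $B_1$. Step 2 and Fubini's theorem give
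$$\int_{B_1}F_{\delta,\theta}\,dt\le C(\delta/\theta)^{j+1}\theta^{j+\tau}e_\theta,$$
which also holds, trivially, for $\theta=\delta$. Since $\gamma\ge1$, these two bounds imply
$$\int_{B_1}F_{\delta,\theta}^\gamma\,dt\le C\delta^{j+\tau\gamma}(\delta/\theta)^{1-\tau\gamma}e_\theta .$$
By Minkowski's inequality,
$$\delta^{-j/\gamma}\|v_\delta\|_{L^\gamma(B_1)}\le C\sum_{\theta\ge\delta}(\delta/\theta)^{1/\gamma-\tau}e_\theta^{1/\gamma}.$$
By \eqref{eq:exponents} and \eqref{eq:e}, the right side is the convolution of a summable sequence with a sequence in $\ell^\gamma$. Hence $\sum_\delta\delta^{-j}\int_{B_1}v_\delta^\gamma<\infty$. Finally,
$$v_\delta^{r/l}\le\min\{1,v_\delta\}^{r/l}+v_\delta^\gamma ,$$
so \eqref{eq:goal} follows from \eqref{eq:truncated} with $\eta=r/l$.
\end{proof}

\section{From integrability to Wolfe's theorem}\label{sec:surj}

We now show that invisible cochains are trivial when the exponents are admissible. We compare a chain with its translates, as in \cite[Lemma 3.2]{PRW15}. An additional average over translations inside the simplex takes care of the boundary term.

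\begin{lemma}\label{lem:vanish}
Let $1\le i\le n-1$, and let $X$ be an invisible cochain on $\poly i$ with upper norm $h$ and upper gradient $g$. Let $\sigma$ be an oriented $i$-simplex. If $h$ is integrable on $\sigma$ and $I(g+h)$ is locally integrable on the relative interior of $\sigma$, then $X(c\sigma)=0$ for all $c\in\R$.
\end{lemma}

\begin{proof}
For a chain $T$ and $y\in\R^n$, let $P_yT$ be the polyhedral chain swept out by $T+sy$, $0\le s\le1$. Then $(T+y)-T=\partial P_yT+P_y\partial T$, and
$$\int f\,d\|P_yT\|\le|y|\int_0^1\!\!\int f(z+sy)\,d\|T\|(z)\,ds$$
for Borel functions $f\ge0$. By polar coordinates, the average of the right side over $y\in B(0,\rho)$ is at most $C\int I_\rho f\,d\|T\|$. Since $X(T+y)=0$ for almost every $y$, we obtain
\begin{equation}\label{eq:homotopy}
|X(T)|\le C\int I_\rho g\,d\|T\|+C\int I_\rho h\,d\|\partial T\|
\end{equation}
for all $T\in\poly i$ and $\rho>0$.

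Let $\sigma'$ be an $i$-simplex in the relative interior of $\sigma$, with the same orientation. Let $D$ be a closed ball about $0$ in the linear subspace parallel to $\sigma$, so small that $U=\sigma'+D$ still lies in the relative interior. Apply \eqref{eq:homotopy} to $T=c(\sigma'+v)$ and integrate its right side over $v\in D$. This gives
$$\haus^i(D)\inf_{v\in D}|X(c(\sigma'+v))|\le C|c|\big(\mass(\sigma')+\mass(\partial\sigma')\big)\int_UI_\rho(g+h)\,d\haus^i .$$
The last integral tends to $0$ as $\rho\to0$, by dominated convergence. The infimum is therefore $0$, and the upper norm inequality yields
$$|X(c\sigma)|\le|c|\sup_{v\in D}\int_{\sigma\setminus(\sigma'+v)}h\,d\haus^i .$$
Each set $\sigma\setminus(\sigma'+v)$ has measure $\haus^i(\sigma)-\haus^i(\sigma')$, which can be made arbitrarily small. Since $h$ is integrable on $\sigma$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:surj}
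If $(q,p)$ is admissible, then $\Psi_m$ is surjective.
\end{proposition}

\begin{proof}
Let $X$ be invisible, with upper norm $h\in L^q$ and upper gradient $g\in L^p$. By Proposition~\ref{prop:PRW}, it suffices to show that $\|X\|_{q,p}=0$.

By admissibility, there is a Borel function $f\ge0$ in $L^q$ with infinite integral over every $m$-simplex on whose interior $Ig$ is not locally integrable. Put $F=f+h+Ih\in L^q$. If $\int F\,d\|T\|<\infty$, then Lemma~\ref{lem:vanish} applies to each simplex of $T$, and so $X(T)=0$. Thus $\varepsilon F$ is an upper norm of $X$ for every $\varepsilon>0$.

The cochain $dX$ is also invisible, with upper norm $g$ and upper gradient $0$. By Lemma~\ref{lem:vanish}, $dX(S)=0$ whenever $\int(g+Ig)\,d\|S\|<\infty$. Thus $\varepsilon(g+Ig)\in L^p$ is an upper gradient of $X$ for every $\varepsilon>0$.
\end{proof}

\section{From concentration to cochains}\label{sec:exotic}

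In this section we prove the following converse.

\begin{proposition}\label{prop:nonsep}
If $(q,p)$ is concentrating, then $\coch$ is not separable.
\end{proposition}

The first step is to repeat the concentration over a dense collection of balls while keeping the barycenter bounded in $L^{q'}$. Successive compressions of this kind are familiar from constructions of sets with many exceptional projections, see for example \cite{KM75}. We write $N=N_{B_1}$, and $\Gamma_A$ denotes the graph of $A$ over $B_1$.

\begin{lemma}\label{lem:dense}
If $(q,p)$ is concentrating, there are a plan $\nu$ with $N(\nu)<\infty$ and a Borel function $g\ge0$ in $L^p$ with the following property. If $A\in\spt\nu$ and an $(m+1)$-simplex $S$ has an $m$-face that meets $\Gamma_A$ in positive $\haus^m$-measure, then $\int_Sg\,d\haus^{m+1}=\infty$.
\end{lemma}

\begin{proof}
List the balls in $B_1$ with rational center and radius as $D_1,D_2,\dots$, each one infinitely often. Let $\nu_0$ be the uniform distribution on the constant maps with values in the unit ball. Fix a finite $H>N(\nu_0)$ and a bounded open set $U_0\supset\spt\nu_0$. We construct plans $\nu_i$, open sets $U_i\subset\cA$ and non-negative $f_i\in C_c^\infty(\R^n)$ such that
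\begin{equation}\label{eq:induction}
\begin{gathered}
\spt\nu_i\subset U_i\subset U_{i-1},\qquad N(\nu_i)<H,\\
\|f_i\|_{1,p}\le2^{-i},\qquad R_{D_i}f_i\ge1\ \text{ on }\overline{U_i}.
\end{gathered}
\end{equation}

Suppose that $\nu_{i-1}$ and $U_{i-1}$ are given, and let $D_i=B(t_0,\rho)$. Take the sequences of Definition~\ref{def:conc} with $L=2/\rho$. Transport them by the map $(t,y)\mapsto(t_0+\rho t,\varepsilon y)$ for a small fixed $\varepsilon>0$, and multiply the functions by a constant. We obtain plans $\pi_s$ and functions $u_s$, $s=1,2,\dots$, with
\begin{gather*}
\spt\nu_{i-1}+\spt\pi_s\subset U_{i-1},\qquad H':=\sup_sN(\pi_s)<\infty,\\
R_{D_i}u_s\ge2\ \text{ on }\spt\pi_s,\qquad\|u_s\|_{1,p}\to0 .
\end{gather*}
Let $b_s$ be the density of the barycenter of $\pi_s$ over $B_1$. The translate $\pi_s^Z$ of $\pi_s$ by $Z\in\cA$ has barycenter $b_s^Z(t,y)=b_s(t,y-Z(t))$, and $\|b_s^Z\|_{q'}\le H'$. The mean $\bar b_s=\int b_s^Z\,d\nu_{i-1}(Z)$ is the barycenter of the convolution $\nu_{i-1}*\pi_s$. This convolution is also an average of translates of $\nu_{i-1}$, so $\|\bar b_s\|_{q'}\le N(\nu_{i-1})<H$.

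Let $Z_1,\dots,Z_J$ be independent with distribution $\nu_{i-1}$. Since $L^{q'}$ has type $\min\{2,q'\}$ (see \cite[Section 9.2]{LT91}),
$$\mathbb E\,\Big\|\frac1J\sum_{\iota=1}^Jb_s^{Z_\iota}-\bar b_s\Big\|_{q'}\le C_qH'J^{-\min\{1/2,\,1/q\}} .$$
We can therefore fix $J$, \emph{independently of $s$}, so that for every $s$ some choice of $Z_1,\dots,Z_J\in\spt\nu_{i-1}$ gives $N(J^{-1}\sum_\iota\pi_s^{Z_\iota})<H$. With this choice put
$$\nu_i=\frac1J\sum_\iota\pi_s^{Z_\iota},\qquad f_i(t,y)=\sum_\iota u_s(t,y-Z_\iota(t)).$$
Since $\spt\nu_{i-1}$ is compact, $\|f_i\|_{1,p}\le CJ\|u_s\|_{1,p}$ with $C$ independent of $s$. Fix $s$ so large that this is at most $2^{-i}$. The continuous function $R_{D_i}f_i$ is at least $2$ on $\spt\nu_i$. Hence $U_i=U_{i-1}\cap\{R_{D_i}f_i>1\}$ satisfies \eqref{eq:induction}.

Let $\nu$ be the weak limit of a subsequence of $(\nu_i)$. Then $N(\nu)\le H$ and $\spt\nu\subset\bigcap_i\overline{U_i}$. Put $g=\sum_i(f_i+|\nabla f_i|)\in L^p$.

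Let $A$ and $S$ be as in the statement. The face in question lies in the plane of $\Gamma_A$. For one of the listed balls $D$, its relative interior contains the graph $\Gamma$ of $A$ over $\overline D$. Then $S$ contains a prism $\Gamma+[0,\varepsilon]e$, where $e$ is the inner unit normal of the face and $\varepsilon>0$. The fundamental theorem of calculus in the direction $e$ gives
$$R_Df_i(A)\le\int_\Gamma f_i\,d\haus^m\le\int_S(\varepsilon^{-1}f_i+|\nabla f_i|)\,d\haus^{m+1}.$$
The left side is at least $1$ for infinitely many $i$. Hence $\int_Sg\,d\haus^{m+1}=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonsep}]
Let $\nu$ and $g$ be as in Lemma~\ref{lem:dense}. For an arbitrary subset $\Theta\subset\spt\nu$ and $T=\sum a_i\sigma_i\in\poly m$ define
$$X_\Theta(T)=\sum_{A\in\Theta}\sum_ia_i\int_{\sigma_i\cap\Gamma_A}dt_1\wedge\dots\wedge dt_m ,$$
where $\sigma_i\cap\Gamma_A$ has the orientation of $\sigma_i$. A simplex meets at most one $\Gamma_A$ in positive measure, so only finitely many terms are non-zero. The expression is invariant under subdivision and defines a real-valued linear function on $\poly m$.

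The characteristic function of a ball containing all the graphs $\Gamma_A$, $A\in\spt\nu$, is an upper norm of $X_\Theta$. If $X_\Theta(\partial S)\ne0$, then one of the simplices of $S$ has a face that meets one of these graphs in positive measure, and so $\int g\,d\|S\|=\infty$. Thus $g$ is an upper gradient, and $X_\Theta\in\coch$.

The plan $\nu$ has no atoms, because its barycenter is absolutely continuous. By Bernstein's construction, $\spt\nu$ has continuum many pairwise disjoint subsets, each of which meets every uncountable compact subset of $\spt\nu$. (Well-order the continuum many pairs consisting of an index and such a compact set, and choose a new point for each pair by transfinite induction.) Each of these subsets has outer $\nu$-measure $1$.

Let $\Theta\ne\Theta'$ be two of them, and let $h$ be an upper norm of $X_\Theta-X_{\Theta'}$. Fix an $m$-simplex $\Delta\subset B_1$. Testing on the graph of $A\in\Theta$ over $\Delta$ gives $|\Delta|\le CR_{B_1}h(A)$, where $C$ depends only on $\spt\nu$. The set of all $A$ satisfying this inequality is Borel and contains $\Theta$, so it has measure $1$. Therefore
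$$|\Delta|\le C\int R_{B_1}h\,d\nu\le CN(\nu)\|h\|_q .$$
We have found uncountably many elements of $\coch$ whose mutual distances are bounded below by a positive constant.
\end{proof}

\section{Concentrating families of planes}\label{sec:examples}

We describe plans as distributions of random affine maps. Constants may depend on the number $L$ in Definition~\ref{def:conc}, but not on $\delta$.

\subsection{Planes focusing along a subspace}
The first example is a variant of Fuglede's family of surfaces through a point \cite{Fug57}.

\begin{proposition}\label{prop:example}
Let $1\le j\le m$, $p\le p_j$ and $q>(j+1)p/j$. Then $(q,p)$ is concentrating.
\end{proposition}

\begin{proof}
The number $\beta=k+j-(j+1)p$ lies in $[0,k)$. Choose a compact set $E\subset\R^k$ and a probability measure $\mu$ on $E$ such that
$$\mu(B(y,\rho))\le C\rho^\beta,\qquad|\{\dist(\cdot,E)\le\rho\}|\le C\rho^{k-\beta}$$
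for $y\in\R^k$ and $0<\rho\le1$. One can take a point if $\beta=0$, and a product of $k$ self-similar Cantor sets of dimension $\beta/k$ otherwise.

Write $t=(t',t'')\in\R^j\times\R^{m-j}$. Let $\pi$ be the distribution of
$$A(t)=Y+Ht',$$
where $Y$ has distribution $\mu$, and $H$ is independent of $Y$ and uniform in the Hilbert--Schmidt unit ball of $k\times j$ matrices. The vector $Ht'$ has length at most $|t'|$ and density at most $C|t'|^{-k}$. Hence $A(t)$ has density at most $C|t'|^{\beta-k}$. Since $k-\beta=(j+1)p-j<j(q-1)$, inequality \eqref{eq:density} gives $N_{B_L}(\pi)<\infty$ for all $L$.

For $\delta=8^{-s}$, $s\ge1$, choose a smooth function $0\le\chi_\delta\le1$ with $|\nabla\chi_\delta|\le C/\delta$ that equals $1$ on
$$\{\delta\le|t'|\le2\delta,\ |t''|\le1,\ \dist(y,E)\le2\delta\}$$
and is supported in the $\delta/2$-neighborhood of this set. The functions $v_s=\delta^{-j}\chi_\delta$ have disjoint supports. They satisfy $R_{B_1}v_s\ge1/C$ on $\spt\pi$, and
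$$\|v_s\|_{1,p}^p\le C\delta^{-(j+1)p}\delta^{j+k-\beta}=C .$$
Thus $u_i=Ci^{-1}(v_1+\dots+v_i)$ satisfies $R_{B_1}u_i\ge1$ on $\spt\pi$ and $\|u_i\|_{1,p}^p\le Ci^{1-p}\to0$.
\end{proof}

\subsection{Planes focusing along a sphere}

\begin{proposition}\label{prop:quaternion}
If $m=4$, $n=12$, $q=16/5$ and $p<41/17$, then $(q,p)$ is concentrating.
\end{proposition}

\begin{proof}
Identify $\R^4$ with the quaternions $\mathbb H$ and $\R^8$ with $\mathbb H^2$. The map $H_t(\xi_1,\xi_2)=(t\xi_2,\bar t\xi_1)$ is symmetric and traceless, with $H_t^2=|t|^2$. For $t\ne0$ its eigenvalues are therefore $\pm|t|$, each of multiplicity $4$. For small $\delta$ put $\rho=\delta^{3/4}$, and let $\pi_\delta$ be the distribution of
$$A(t)=(\rho+H_t)\xi+\delta\zeta ,$$
where $\xi$ and $\zeta$ are independent and uniform in the unit ball of $\R^8$. Decomposing into the two eigenspaces shows that $A(t)$ has density at most
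$$D(t)=C(\rho+|t|)^{-4}\big(\delta+\big||t|-\rho\big|\big)^{-4}.$$
Here $1/(q-1)=5/11$. The integral of $D^{5/11}$ over $\{2\rho\le|t|<L\}$ is bounded, because $40/11<4$. Its integral over $\{|t|\le2\rho\}$ is at most
$$C\rho^{3-20/11}\delta^{1-20/11}=C\delta^{3/44}.$$
By \eqref{eq:density}, $N_{B_L}(\pi_\delta)$ stays bounded as $\delta\to0$.

Let $K=\{(t,A(t)):\big||t|-\rho\big|\le\delta,\ A\in\spt\pi_\delta\}$. The $\delta$-neighborhood of $K$ lies over a shell of measure at most $C\rho^3\delta$. Its fiber over $t$ lies in a product of balls of radii $C\rho$ and $C\delta$ in the two eigenspaces of $H_t$. So this neighborhood has measure at most $C\rho^7\delta^5$. Let $0\le\chi\le1$ be a smooth function supported there, with $\chi=1$ on $K$ and $|\nabla\chi|\le C/\delta$. Then $u_\delta=C(\rho^3\delta)^{-1}\chi$ satisfies $R_{B_1}u_\delta\ge1$ on $\spt\pi_\delta$, and
$$\|u_\delta\|_{1,p}^p\le C\rho^7\delta^5(\rho^3\delta^2)^{-p}=C\delta^{(41-17p)/4}.$$
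This tends to $0$ as $\delta\to0$.
\end{proof}

\subsection{Kakeya configurations}\label{sec:kakeya}
For a function $f$ on $\R^d$ and $e\in S^{d-1}$, let $f_\delta^*(e)$ be the supremum of the averages of $|f|$ over the $\delta$-tubes parallel to $e$. The Kakeya maximal conjecture asserts that
$$\|f_\delta^*\|_{L^d(S^{d-1})}\le C_\varepsilon\delta^{-\varepsilon}\|f\|_d\qquad\text{for all }\varepsilon>0 .$$
In the next proof we shrink a Kakeya configuration and prolong its lines to unit length. This device is borrowed from Tao's comparison of the Nikodym and Kakeya conjectures \cite{Tao99}. The use of random rotations is standard.

\begin{proposition}\label{prop:kakeya}
Let $d\ge2$, $m=2$, $n=3d$, $p>d$ and $q>2d$. If $(q,p)$ is not concentrating, then for all $f\in L^p(\R^d)$ and all integers $1/\delta\ge2$,
\begin{equation}\label{eq:kakeya}
\haus^{d-1}\{f_\delta^*>1\}\le C\delta^{-5(p-d)}\log(1/\delta)\,\|f\|_p^p .
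\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal V=\delta\Z^{d-1}\cap[0,1)^{d-1}$. Suppose that $F\ge0$ vanishes outside $B(0,2d)\subset\R^d$ and, for each $v\in\mathcal V$, has average at least $1$ over a $\delta$-tube parallel to $(1,v)$. We claim that
\begin{equation}\label{eq:claim}
\|F\|_p^p\ge C^{-1}\delta^{5(p-d)} .
\end{equation}
Otherwise there is a sequence of pairs $(F,\delta)$ with $\delta^{5(d-p)}\|F\|_p^p\to0$. H\"older's inequality on a single tube shows that $\delta\to0$ along this sequence.

The axis of the tube associated with $v$ has the form $\{(s,z_v+sv):s\in J_v\}$, with $|z_v|\le C$ and $J_v\subset[-C,C]$. Let $V$ be uniform in $[0,1)^{d-1}$, and let $v\in\mathcal V$ be obtained by rounding $V$ down. Let $\xi$ be independent of $V$ and uniform in the unit ball of $\R^{2d-1}$. Let $\pi$ be the distribution of
$$A(t_1,t_2)=(\delta z_v+t_1V,\ t_2\xi)\in\R^{d-1}\times\R^{2d-1}=\R^k .$$
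Let $t\in B_L$. Each value of $v$ contributes at most $|t_1|^{1-d}$ to the density of the first component of $A(t)$. It contributes at a point $y$ only if $|y-t_1v|\le C\delta$, which happens for at most $C|t_1|^{1-d}$ values of $v$. Hence $A(t)$ has density at most $C|t_1|^{2-2d}|t_2|^{1-2d}$. Since $q-1>2d-1$, inequality \eqref{eq:density} bounds $N_{B_L}(\pi)$ along the sequence.

Let $\tilde F=F*\big(\delta^{-d}\eta(\cdot/\delta)\big)$, where $0\le\eta\in C_c^\infty(\R^d)$ equals $1$ on a sufficiently large fixed ball. Since $|V-v|\le C\delta$, we have
$$\int_{J_v}\tilde F(s,z_v+sV)\,ds\ge1/C,\qquad\|\tilde F\|_p+\delta\|\nabla\tilde F\|_p\le C\|F\|_p .$$
Let $0\le\chi\in C_c^\infty(\R^{2d})$ equal $1$ on $B(0,2)$. For $(y,y')\in\R^{d-1}\times\R^{2d-1}$ define
$$u(t_1,t_2,y,y')=C\delta^{-3}\,\tilde F\big(\delta^{-1}(t_1,y)\big)\,\chi\big(\delta^{-2}(t_2,y')\big).$$
Integrating over $t_1\in\delta J_v$ and $|t_2|\le\delta^2$ shows that $R_{B_1}u\ge1$ on $\spt\pi$ for small $\delta$. On the other hand,
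$$\|u\|_{1,p}^p\le C\delta^{-5p}\delta^d\delta^{4d}\|F\|_p^p\to0 .$$
So $(q,p)$ is concentrating, contrary to assumption. This proves \eqref{eq:claim}.

Now suppose that $\Omega=\{f_\delta^*>1\}$ has normalized measure $\kappa>0$, and let $J=\lceil d\kappa^{-1}\log(1/\delta)\rceil$. A given direction is missed by $J$ independent random rotations of $\Omega$ with probability at most $\delta^d$. Since $\#\mathcal V=\delta^{1-d}$, there are rotations $O_1,\dots,O_J$ such that the sets $O_i\Omega$ cover the directions of all the vectors $(1,v)$. The function
$$F(x)=\chi_{B(0,2d)}(x)\sup\{|f(O_i^{-1}(x+z))|:\ i\le J,\ z\in\Z^d\}$$
satisfies the hypothesis of the claim, and $\|F\|_p^p\le CJ\|f\|_p^p$. Thus \eqref{eq:claim} implies \eqref{eq:kakeya}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:limits}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:surj}, (iii) implies (i). Since $\forms$ is separable, (i) implies (ii). If (ii) holds, then $(q,p)$ is not concentrating by Proposition~\ref{prop:nonsep}, and (iii) follows from Corollary~\ref{cor:conc}.
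\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Admissibility is preserved when $q$ decreases. Part (i) therefore follows from cases (i) and (ii) of Theorem~\ref{thm:admissible} and Proposition~\ref{prop:surj}. Part (ii) follows from Propositions~\ref{prop:example} and \ref{prop:nonsep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $q\le\bar q(p)$ is necessary by Theorem~\ref{thm:general}(ii). We show that it implies the surjectivity of $\Psi_m$.

Under assumption (iii) this is contained in Theorem~\ref{thm:general}(i), because $\bar q(p)=(m+1)p/m$ for $p\le p_m$ and $\bar q(p_j)=(k-1)p_j/(k-p_j)$. This covers every $p$ when $m=1$.

It remains to consider $p_{j+1}<p<p_j$ with $1\le j<m$. It suffices to prove admissibility for $q=\bar q(p)=(j+1)p/j$. With $\beta=k+j-(j+1)p$ we have
\begin{equation}\label{eq:last}
\beta<\frac{k-1}{j+2}<p-1<q-1,\qquad k=\beta+j(q-1)<(j+1)(q-1).
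\end{equation}
By Theorem~\ref{thm:admissible}(iii), we only need an integer $l\ge1$ with $\beta<1/l<q-1$. If $p'$ is an integer, then $l=p'-1=1/(p-1)$ will do.

If $k\le4$, take $l=\lceil(j+1)/k\rceil$. Then $1/l\le k/(j+1)<q-1$ by \eqref{eq:last}. Also by \eqref{eq:last}, the inequality $\beta<1/l$ follows once we know that $(k-1)l\le j+2$. For $l=1$ this holds because $k-1\le3\le j+2$. For $l\ge2$ we have $j\ge k(l-1)$, and hence
$$j+2\ge(k-1)l+(l+2-k)\ge(k-1)l .$$
Proposition~\ref{prop:surj} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
In (i) we have $p_4=12/5<p<p_3=11/4$, so $\bar q(p)=4p/3>16/5$. The assertion follows from Propositions~\ref{prop:quaternion} and \ref{prop:nonsep}.

In (ii) we have $p_2=d$. By Proposition~\ref{prop:nonsep}, the hypothesis implies that $(2p,p)$ is not concentrating for any $p>d$ close to $d$. The weak type inequality \eqref{eq:kakeya} therefore holds for all these $p$. It extends to all $0<\delta\le1/2$ by comparing tubes of comparable radii. Interpolate it with the trivial bound $\|f_\delta^*\|_1\le C\delta^{1-d}\|f\|_1$, using the Marcinkiewicz theorem. This gives $\|f_\delta^*\|_d\le C\delta^{-\varepsilon}\|f\|_d$, where $\varepsilon\to0$ as $p\downarrow d$.
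\end{proof}

\end{document}
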